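\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage{natbib}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\hb}{\hat\beta}
\newcommand{\tb}{\tilde\beta}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\ts}{\widetilde\sigma}
\numberwithin{equation}{section}

\begin{document}

\title{Adaptive density estimation on the real line:\\ an elementary proof of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of a square integrable density whose support and sup-norm are unknown and possibly infinite. Reynaud-Bouret, Rivoirard and Tuleau-Malot showed that a wavelet rule with data-driven thresholds satisfies an oracle inequality in this setting. We give a short proof of their theorem, for the same estimator and under the same assumptions. The risk is bounded one coefficient at a time, by means of two Taylor bounds for the exponential function and Markov's inequality. The argument also yields a little more: the inequality is non-asymptotic, its constants stay bounded when the tuning parameter approaches its critical value, and the critical value itself is allowed.
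\end{abstract}

\section{Introduction}

The subject of this paper is wavelet thresholding for a density on $\R$ about which nothing is assumed except square integrability. Our aim is to prove the main result of \citet{rrt}, their oracle inequality, at full strength and with as few tools as possible.

Let us first recall where this result stands. Oracle inequalities for thresholding rules go back to \citet{dojo} in Gaussian regression. For densities, the thresholds of \citet{djkp} require a bound on the sup-norm. \citet{jll} used random thresholds on the whole line and found that the minimax rates on H\"older classes differ from those on an interval. For Poisson intensities, \citet{poisson} obtained an oracle inequality free of support and boundedness assumptions. They deduced it from a general theorem of model selection type. \citet{rrt} carried this approach over to densities, with thresholds indexed by a parameter $\gamma$ that may be taken arbitrarily close to $1$. Related thresholds are studied by \citet{bigot} for bounded densities on $[0,1]$, and by \citet{bertin} for finite dictionaries.

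The proof in \citet{rrt} consists in checking the three assumptions of that general theorem, and it meets two difficulties. The first is that the threshold involves the sample variance. This is handled by the exponential inequality for degenerate U-statistics of \citet{hr}, whose five parameters must be bounded in turn. The second is that infinitely many coefficients are thresholded. A bound on the probability that a coefficient is wrongly kept cannot be summed unless it is weighted by the local mass of the density. This is handled by Rosenthal's inequality and by a separate study of the number of observations in the support of each wavelet. The empirical Bernstein inequalities of \citet{ams} and \citet{mp} address the first difficulty, with other constants, but not the second.

We use none of these results. Two observations replace them.
\begin{itemize}
\item The random threshold only needs to be bounded from below when the empirical coefficient is small. In that case, the sample variance is close to the uncentered second moment. This is an average of independent non-negative variables, whose lower tail is sub-Gaussian by a classical one-line argument (see \citet{maurer}).
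\item In the Chernoff method, we replace $e^x$ with $\cosh x-1$. This function vanishes to second order at $0$. It therefore controls a truncated second moment directly, and the resulting bound carries the required weight.
\end{itemize}
The second device has precedents. Hyperbolic cosines are standard in exponential inequalities (see \citet{pinelis}), and \citet{minsker} applies Markov's inequality to $e^x-1-x$ to obtain a prefactor depending on the variance in the operator Bernstein inequality. The plan of bounding the risk of each coefficient by an ideal risk plus a small remainder is that of \citet{dojo}. Our contribution is to combine these ideas into a complete proof that preserves the exact threshold of \citet{rrt}.

Section \ref{method} describes the estimator, states the oracle inequality and discusses the choice of $\gamma$. Section \ref{minimax} recalls the rates that follow on Besov balls. Appendix \ref{tools} lists the properties of the wavelet basis and Appendix \ref{proofs} contains the proofs. The entire proof of the oracle inequality is in Sections \ref{one} and \ref{sum}.

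\section{The method}\label{method}

Let $X_1,\dots,X_n$, $n\geq2$, be independent with density $f\in\LL_2(\R)$. In a biorthogonal wavelet basis as in Appendix \ref{tools}, we write
$$f=\sum_{j\geq-1}\sum_{k\in\Z}\beta_{jk}\tilde\psi_{jk},\qquad \beta_{jk}=\E[\psi_{jk}(X_1)],$$
and we set $\sigma_{jk}^2=\mathrm{Var}(\psi_{jk}(X_1))$. The estimator of \citet{rrt}, in the version to which their theorems apply, is built as follows.
\begin{itemize}
\item[\bf Step 0] Fix $\gamma>0$ and an integer $j_0\geq-1$. Let $\Gamma_n=\{(j,k):\ -1\leq j\leq j_0,\ k\in\Z\}$.
\item[\bf Step 1] For $(j,k)\in\Gamma_n$, compute
$$\hb_{jk}=\frac1n\sum_{i=1}^n\psi_{jk}(X_i),\qquad
\hs_{jk}^2=\frac1{n(n-1)}\sum_{l<i}\big(\psi_{jk}(X_i)-\psi_{jk}(X_l)\big)^2.$$
Only finitely many of these numbers are non-zero.
\item[\bf Step 2] Set $\tb_{jk}=\hb_{jk}\indic_{|\hb_{jk}|\geq\eta_{jk,\gamma}}$, where
\begin{align*}
\eta_{jk,\gamma}&=\sqrt{2\gamma\ts_{jk}^2\frac{\log n}n}+\frac{2\|\psi_{jk}\|_\infty\gamma\log n}{3n},\\
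\ts_{jk}^2&=\hs_{jk}^2+2\|\psi_{jk}\|_\infty\sqrt{2\gamma\hs_{jk}^2\frac{\log n}n}+8\gamma\|\psi_{jk}\|_\infty^2\frac{\log n}n.
\end{align*}
\item[\bf Step 3] Return $\tilde f_{n,\gamma}=\sum_{(j,k)\in\Gamma_n}\tb_{jk}\tilde\psi_{jk}$.
\end{itemize}

\subsection{Oracle inequalities}

An oracle that knows which coefficients to keep pays $\min(\beta_{jk}^2,\sigma_{jk}^2/n)$ for each index in $\Gamma_n$. Allowing for a logarithmic loss, the benchmark is thus
$$\mathcal R_n(f)=\sum_{(j,k)\in\Gamma_n}\min\Big(\beta_{jk}^2,\ \log n\,\frac{\sigma_{jk}^2}n\Big)+\sum_{(j,k)\notin\Gamma_n}\beta_{jk}^2 .$$
Here is the result to be proved.

\begin{Th}[\citet{rrt}, Theorem 1]\label{original}
Let $c\geq1$, $c'\in\R$ and $j_0=\lfloor\log_2(n^c(\log n)^{c'})\rfloor$. If $\gamma>c$, then for $n$ large enough,
$$\E\|\tilde f_{n,\gamma}-f\|_2^2\leq C_1\mathcal R_n(f)+C_2\frac{\log n}n,$$
where $C_1$ depends only on $\gamma$, $c$ and the basis, and $C_2$ only on $\gamma$, $c$, $c'$, $\|f\|_2$ and the basis.
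\end{Th}

We obtain it in the following stronger form.

\begin{Th}\label{main}
There is a constant $C$, depending only on the basis, such that for every density $f\in\LL_2(\R)$, every $n\geq2$, every $j_0\geq-1$ and every $\gamma$ with $n^\gamma\geq2$,
\begin{equation}\label{oracle}
\E\|\tilde f_{n,\gamma}-f\|_2^2\leq C\max(1,\gamma)\left[\mathcal R_n(f)+\frac{\log n}n\Big(\|f\|_2^2+\frac{2^{j_0}}{n^\gamma}\Big)\right].
\end{equation}
\end{Th}

Theorem \ref{original} follows at once, since $2^{j_0}n^{-\gamma}\leq n^{c-\gamma}(\log n)^{c'}$ is bounded in $n\geq2$ when $\gamma>c$. The same reason shows that its conclusion also holds when $\gamma=c$ and $c'\leq0$. In the original proof, by contrast, the constants tend to infinity as $\gamma$ decreases to $c$.

\subsection{Calibration issues}

Take $f=\indic_{[0,1]}$, the Haar basis and $j_0=\lfloor\log_2n\rfloor$. Then $\mathcal R_n(f)=0$, and (\ref{oracle}) reads
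$$\E\|\tilde f_{n,\gamma}-f\|_2^2\leq C\max(1,\gamma)\Big(\frac{\log n}n+\frac{\log n}{n^\gamma}\Big).$$
Theorem 2 of \citet{rrt} gives the rate $\log n/n$ for $\gamma>1$. For $\gamma<1$, it gives a lower bound of order $n^{-\delta}$ with $\delta<1$. The boundary value $\gamma=1$ therefore belongs to the good regime.

The proof below uses only two properties of the rule:
$$|\tb_{jk}|\leq|\hb_{jk}|\indic_{|\hb_{jk}|\geq\eta_{jk,\gamma}},\qquad|\tb_{jk}-\hb_{jk}|\leq\eta_{jk,\gamma}.$$
Hence Theorem \ref{main} holds for soft thresholding too. This covers the case $\gamma=1$ in the Haar example of \citet{bertin}, which was left open there.

\section{Consequences from a minimax point of view}\label{minimax}

The effect of an unbounded support appears in the rates on the Besov balls $\mathcal B^\alpha_{p,q}(R)$ of Appendix \ref{tools}. For $\gamma>c$, the next statement is Theorem 3 of \citet{rrt}, who omit the proof and refer to \citet{poisson}. For completeness, we deduce it from (\ref{oracle}) in Section \ref{besov}.

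\begin{Th}\label{rates}
Let $R,R'>0$, $1\leq p,q\leq\infty$ and $\max(0,\frac1p-\frac12)<\alpha<r+1$. Let $\gamma\geq c\geq1$ with
\begin{equation}\label{condc}
\alpha\Big(1-\frac1{c(1+2\alpha)}\Big)\geq\frac1p-\frac12,
\end{equation}
and let $j_0=\lfloor c\log_2(n/\log n)\rfloor$. There is a constant $C'$ such that, for all $n\geq2$ and all densities $f\in\mathcal B^\alpha_{p,q}(R)$ with $\|f\|_2\leq R'$,
$$\E\|\tilde f_{n,\gamma}-f\|_2^2\leq
\begin{cases}
C'(\log n/n)^{\frac{2\alpha}{2\alpha+1}}&\text{if }p\leq2\text{ and }\|f\|_\infty\leq R',\\[4pt]
C'(\log n/n)^{\frac{\alpha}{\alpha+1-1/p}}&\text{if }p>2.
\end{cases}$$
\end{Th}

These rates are optimal up to the logarithm, by Theorem 4 of \citet{rrt}. We neither use nor reprove the lower bounds of that paper.

\appendix
\section{Analytical tools}\label{tools}

The bases considered in \citet{rrt} are the Haar basis and biorthogonal spline bases of \citet{cdf}. They are generated by $\phi=\indic_{[0,1]}$, a compactly supported piecewise constant function $\psi$, and dual functions $\tilde\phi,\tilde\psi$. One sets
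$$\psi_{-1k}(x)=\phi(x-k),\qquad\psi_{jk}(x)=2^{j/2}\psi(2^jx-k)\quad(j\geq0),$$
and similarly for $\tilde\psi_{jk}$. The families $(\psi_{jk})$ and $(\tilde\psi_{jk})$ are biorthogonal. They have the frame property: for some constants $c_1,c_2>0$ and every $g\in\LL_2(\R)$,
\begin{equation}\label{frame}
c_1\sum_{j,k}\Big(\int g\psi_{jk}\Big)^2\leq\|g\|_2^2\leq c_2\sum_{j,k}\Big(\int g\psi_{jk}\Big)^2.
\end{equation}

We need two further facts. Put $D_{jk}=\int\psi_{jk}^2f=\sigma_{jk}^2+\beta_{jk}^2$. Since $\psi$ is bounded and compactly supported, there is a constant $K$ such that $\sum_k\psi_{jk}^2\leq K2^j$ almost everywhere, for all $j\geq-1$. Hence
\begin{equation}\label{overlap}
\sum_kD_{jk}\leq K2^j.
\end{equation}
Since $\psi$ takes finitely many values, $\Theta=\|\psi\|_\infty/\min\{|\psi(x)|:\psi(x)\neq0\}$ is finite and at least $1$. We have $\|\psi_{jk}\|_\infty|\psi_{jk}|\leq\Theta\psi_{jk}^2$ pointwise, so
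\begin{equation}\label{flat}
\|\psi_{jk}\|_\infty|\beta_{jk}|\leq\Theta D_{jk}.
\end{equation}
This use of piecewise constancy is the idea behind Lemma 3 of \citet{rrt}.

The last definition is needed for Theorem \ref{rates} only. Let $r$ be the smoothness parameter of the basis, that is, $\psi$ is orthogonal to polynomials of degree at most $r$ and the dual functions are of H\"older order $r+1$ (with the convention $r=0$ for the Haar basis). Write $\beta_{j\cdot}=(\beta_{jk})_{k\in\Z}$. For $0<\alpha<r+1$, the ball $\mathcal B^\alpha_{p,q}(R)$ consists of the functions $f\in\LL_2(\R)$ such that
$$\|\beta_{-1\cdot}\|_{\ell_p}+\Big\|\big(2^{j(\alpha+\frac12-\frac1p)}\|\beta_{j\cdot}\|_{\ell_p}\big)_{j\geq0}\Big\|_{\ell_q}\leq R.$$

\section{Proofs}\label{proofs}

\subsection{The risk of one coefficient}\label{one}

Let $b>0$, let $n\geq2$ and let $Y_1,\dots,Y_n$ be i.i.d.\ with $|Y_i|\leq b$. Set
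$$\beta=\E Y_1,\quad D=\E Y_1^2,\quad\hb=\frac1n\sum_iY_i,\quad\widehat D=\frac1n\sum_iY_i^2,\quad\hs^2=\frac n{n-1}(\widehat D-\hb^2).$$
Thus $\hs^2$ is the sample variance of Step 1, and $\E\hs^2=\mathrm{Var}(Y_1)\leq D$. Fix $u\geq\log2$ and put $t=u/n$ and $h=b\sqrt{2t}$. Define
$$\ts^2=\hs^2+2h\hs+4h^2,\qquad\eta=\sqrt{2t}\,\ts+\frac{2bt}3,\qquad\tb=\hb\,\indic_{|\hb|\geq\eta}.$$
When $Y_i=\psi_{jk}(X_i)$, $b=\|\psi_{jk}\|_\infty$ and $u=\gamma\log n$, this is exactly Step 2. Note that
\begin{equation}\label{sandwich}
2h\leq\ts\leq\hs+2h.
\end{equation}
We shall compare $\eta$ with a deterministic threshold $a$, defined by
$$m=\max\big(\sqrt{2tD},\,2bt\big)=\sqrt{2t}\,\max(\sqrt D,h),\qquad a=m+\frac{2bt}3\leq\frac{4m}3.$$

\begin{Prop}\label{coef}
We have $\E(\tb-\beta)^2\leq76\min(\beta^2,m^2)+30\,tD\,e^{-u}$.
\end{Prop}

The first lemma treats the deterministic threshold. The second accounts for the event on which a coefficient passes $\eta$ but not $a$.

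\begin{Lemma}\label{det}
If $|\beta|\leq a/2$, then $\E\big[\hb^2\indic_{|\hb|\geq a}\big]\leq4\beta^2+11\,tD\,e^{-u}$.
\end{Lemma}

\begin{proof}
Since $k!\geq2\cdot3^{k-2}$ for $k\geq2$, we have $e^y\leq1+y+\frac{y^2}{2(1-x/3)}$ whenever $|y|\leq x<3$. Take $\lambda=2t/a$ and $x=\lambda b$, so that $1-x/3=m/a>0$. Then
$$\E e^{\pm\lambda Y_1}\leq\exp\Big(\pm\lambda\beta+\frac{\lambda^2Da}{2m}\Big)=\exp(\pm\lambda\beta+\theta t),\qquad\text{where }\theta=\frac{2tD}{am}\leq1.$$
Raising to the power $n$ and averaging over the two signs gives
$$\E\cosh(2u\hb/a)\leq e^{\theta u}\cosh(2u\beta/a).$$
Let $H(z)=\cosh(2uz/a)-1=2\sinh^2(uz/a)$. By convexity, $e^{\theta u}-1\leq\theta(e^u-1)$. Therefore
$$\E H(\hb)\leq e^{\theta u}H(\beta)+e^{\theta u}-1\leq e^u\big(H(\beta)+\theta\big).$$
The ratio $H(z)/z^2$ increases with $|z|$. This gives both $\hb^2\indic_{|\hb|\geq a}\leq a^2H(\hb)/H(a)$ and $a^2H(\beta)\leq4\beta^2H(a/2)$. Hence
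$$\E\big[\hb^2\indic_{|\hb|\geq a}\big]\leq4\beta^2\,\frac{e^uH(a/2)}{H(a)}+a^2\theta\,\frac{e^u}{H(a)}.$$
We conclude with the three bounds
$$\frac{H(a)}{H(a/2)}=4\cosh^2\frac u2\geq e^u,\qquad a^2\theta=2tD\,\frac am\leq\frac{8tD}3,\qquad H(a)=\frac{e^{2u}}2(1-e^{-2u})^2\geq\frac{e^{2u}}4,$$
the last of which uses $u\geq\log2$.
\end{proof}

\begin{Lemma}\label{random}
Let $B=\{\eta\leq|\hb|<a\}$. Then $\E\big[\hb^2\indic_B\big]\leq4\,tD\,e^{-u}$.
\end{Lemma}

\begin{proof}
We may assume that $B$ is not empty. On $B$, we have $\eta<a$, that is, $\ts<\max(\sqrt D,h)$. By (\ref{sandwich}), this forces $2h\leq\ts<\sqrt D$. In particular $m^2=2tD$, so
$$a^2\leq4tD\leq4tb^2=2h^2.$$
Still on $B$, we deduce that
$$\widehat D\leq\hs^2+\hb^2\leq\hs^2+2h^2\leq\ts^2-h\ts<D-h\sqrt D.$$
The third inequality follows from $\ts\leq\hs+2h$ and the definition of $\ts^2$. The fourth holds because $z^2-hz$ increases for $z\geq h$.

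Now $e^{-y}\leq1-y+y^2/2$ for $y\geq0$, and $\E Y_1^4\leq b^2D$. So $\E e^{-\mu Y_1^2}\leq\exp(-\mu D+\mu^2b^2D/2)$ for every $\mu>0$. Markov's inequality with $\mu=h/(b^2\sqrt D)$ gives
$$\P(B)\leq\P\big(\widehat D\leq D-h\sqrt D\big)\leq\exp\Big(-n\mu h\sqrt D+\frac{n\mu^2b^2D}2\Big)=\exp\Big(-\frac{nh^2}{2b^2}\Big)=e^{-u}.$$
Finally, $\E[\hb^2\indic_B]\leq a^2\,\P(B)\leq4tDe^{-u}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
Suppose first that $|\beta|\leq m/2$. Since $\tb^2\leq\hb^2\indic_{|\hb|\geq a}+\hb^2\indic_B$, the two lemmas yield
$$\E(\tb-\beta)^2\leq2\beta^2+2\E\tb^2\leq10\beta^2+30\,tDe^{-u},$$
and here $\beta^2=\min(\beta^2,m^2)$.

Suppose now that $|\beta|>m/2$. By (\ref{sandwich}),
$$|\tb-\beta|\leq|\hb-\beta|+\eta\leq|\hb-\beta|+\sqrt{2t}\,\hs+\frac{14bt}3.$$
As $1/n\leq2t$, the three terms on the right have $\LL_2(\P)$-norms at most $m$, $m$ and $7m/3$. So $\E(\tb-\beta)^2\leq19m^2\leq76\min(\beta^2,m^2)$.
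\end{proof}

\subsection{Proof of Theorems \ref{original} and \ref{main}}\label{sum}

Fix $(j,k)\in\Gamma_n$ and apply Proposition \ref{coef} with $Y_i=\psi_{jk}(X_i)$, $b=\|\psi_{jk}\|_\infty$ and $u=\gamma\log n$, so that $t=\gamma\log n/n$. By (\ref{flat}),
$$\min(\beta_{jk}^2,4b^2t^2)\leq2bt|\beta_{jk}|\leq2\Theta tD_{jk}.$$
Since $m^2=\max(2tD_{jk},4b^2t^2)$ and $\Theta\geq1$, it follows that
$$\min(\beta_{jk}^2,m^2)\leq\min(\beta_{jk}^2,2\Theta tD_{jk})\leq2\Theta\min(\beta_{jk}^2,t\sigma_{jk}^2)+2\Theta t\beta_{jk}^2.$$
We sum over $\Gamma_n$. By (\ref{frame}), $\sum\beta_{jk}^2\leq\|f\|_2^2/c_1$, and by (\ref{overlap}), $\sum_{\Gamma_n}D_{jk}\leq2K2^{j_0}$. Thus
$$\sum_{\Gamma_n}\E(\tb_{jk}-\beta_{jk})^2\leq152\,\Theta\sum_{\Gamma_n}\min(\beta_{jk}^2,t\sigma_{jk}^2)+t\Big(\frac{152\,\Theta}{c_1}\|f\|_2^2+60K\frac{2^{j_0}}{n^\gamma}\Big).$$
By biorthogonality, the coefficients of $\tilde f_{n,\gamma}-f$ are $\tb_{jk}-\beta_{jk}$ on $\Gamma_n$ and $-\beta_{jk}$ elsewhere. The upper bound in (\ref{frame}) then gives (\ref{oracle}), with $C=c_2\max(152\,\Theta,\,152\,\Theta/c_1,\,60K)$. This proves Theorem \ref{main}, and hence Theorem \ref{original}.\qed

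\subsection{Proof of Theorem \ref{rates}}\label{besov}

Let $\tau=\log n/n$ and $\nu=\alpha+\frac12-\frac1p>0$. We write $\lesssim$ for an inequality up to a constant independent of $n$, $j$ and $f$. The remainder term in (\ref{oracle}) is $\lesssim\tau$, so it is enough to bound $\mathcal R_n(f)$. We have $2^{-j_0}\leq2\tau^c$ and $\|\beta_{j\cdot}\|_{\ell_p}\leq R2^{-j\nu}$ for $j\geq0$. By (\ref{overlap}), for all $j\geq-1$,
$$T_j:=\sum_k\min(\beta_{jk}^2,\tau\sigma_{jk}^2)\leq K\tau2^j.$$

Let $p\leq2$ and $\|f\|_\infty\leq R'$. Then $\sigma_{jk}^2\lesssim1$, and $\min(x,y)\leq x^{p/2}y^{1-p/2}$ gives $T_j\lesssim\tau^{1-p/2}2^{-jp\nu}$ for $j\geq0$. We use this bound when $2^j>\tau^{-1/(2\alpha+1)}$ and the previous one otherwise, and obtain $\sum_jT_j\lesssim\tau^{2\alpha/(2\alpha+1)}$. Moreover,
$$\sum_{j>j_0}\|\beta_{j\cdot}\|_{\ell_2}^2\leq\sum_{j>j_0}\|\beta_{j\cdot}\|_{\ell_p}^2\lesssim\tau^{2c\nu},$$
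and (\ref{condc}) says precisely that $2c\nu\geq2\alpha/(2\alpha+1)$.

Let $p>2$. Since $f$ is a density, $\|\beta_{j\cdot}\|_{\ell_1}\leq\int f\sum_k|\psi_{jk}|\lesssim2^{j/2}$. Put $\rho=1/(2-2/p)$ and $\alpha'=\alpha/(1-1/p)$. By H\"older's inequality, for $j\geq0$,
$$\|\beta_{j\cdot}\|_{\ell_2}^2\leq\|\beta_{j\cdot}\|_{\ell_1}^{2(1-\rho)}\|\beta_{j\cdot}\|_{\ell_p}^{2\rho}\lesssim2^{j(1-\rho-2\rho\nu)}=2^{-j\alpha'}.$$
Consequently,
$$\mathcal R_n(f)\lesssim\tau+\sum_{j\geq0}\min(\tau2^j,2^{-j\alpha'})+\tau^{c\alpha'}\lesssim\tau^{\frac{\alpha'}{1+\alpha'}}=\tau^{\frac\alpha{\alpha+1-1/p}},$$
which completes the proof.\qed

\end{document}
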